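\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dm}{\delta_{\mathrm{mod}}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Generic and cubic homogeneous phases]{Sharp decay for oscillatory integral operators with generic or cubic homogeneous phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of decay of the $L^2$ norm of an oscillatory integral operator whose phase is an arbitrary cubic form in $(2+2)$--dimensions. In particular, we characterize the cubics with the optimal decay $\lambda^{-2/3}$. We also prove the optimal estimate for generic homogeneous phases of every degree in every dimension. The conjecture of Greenleaf, Pramanik and Tang on the modified Newton distance is shown to hold for cubics in $(2+2)$--dimensions, and to fail as soon as one of the two spaces has dimension at least three.
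\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a real homogeneous polynomial of degree $m\ge3$ on $\R^{n_X}\times\R^{n_Z}$, let $a\in C_0^\infty(\R^{n_X+n_Z})$, and set
\[
T_\lambda f(x)=\int e^{i\lambda S(x,z)}a(x,z)f(z)\,dz,\qquad\lambda\ge2 .
\]
We study the decay of the $L^2$ operator norm $\|T_\lambda\|$. \emph{Pure} terms, which depend only on $x$ or only on $z$, have no effect on the norm and will be discarded. Put $N=n_X+n_Z$. A property is \emph{generic} if it holds for all $S$ outside a proper algebraic subset.

The $(1+1)$--dimensional theory is due to Phong and Stein \cite{ps94,ps97}. We shall use the following case of it.

\begin{theorema}[Phong and Stein \cite{ps94}]
If $n_X=n_Z=1$ and both $x^{m-1}z$ and $xz^{m-1}$ occur in $S$, then $\|T_\lambda\|\lesssim\lambda^{-1/m}$.
\end{theorema}

Generic phases in $(2+1)$--dimensions were treated by Tang \cite{tang}, and further classes in those dimensions have been studied in \cite{tx,lt1,lt2,cly,xu}. When both dimensions exceed one, the closest earlier result is the following; see \cite{xy} for related $L^p$ estimates.

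\begin{theoremb}[Greenleaf, Pramanik and Tang \cite{gpt}]
{\rm(a)} If $n_X\ge n_Z\ge2$ and $m>N$, then $\|T_\lambda\|\lesssim\lambda^{-N/(2m)}$ for generic $S$. For $m=N$ this holds with an additional factor $\log\lambda$.

{\rm(b)} If $S$ is a cubic on $\R^{2+2}$, and the quadratic form $\det S_{xz}$ satisfies certain generic determinant and resultant conditions, then $\|T_\lambda\|\lesssim\lambda^{-2/3}$.
\end{theoremb}

Three problems were raised in \cite{gpt}. The first is to find the generic decay when $3\le m<N$. The second is to decide exactly which cubics on $\R^{2+2}$ have the decay $\lambda^{-2/3}$. The third concerns the Newton distance $\delta(S)$, the least $\delta$ for which $(\delta,\dots,\delta)$ lies in the Newton polyhedron of $S$. Let $\dm(S)$ be the supremum of $\delta(S)$ over linear changes of $x$ and of $z$.

\begin{conj}[\cite{gpt}]
For every $S$ there is a $p\ge0$ such that $\|T_\lambda\|\lesssim\lambda^{-1/(2\dm(S))}(\log\lambda)^p$.
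\end{conj}

We answer all three, beginning with the generic problem.

\begin{thm}\label{generic}
Let $n_X\ge n_Z\ge1$ and $m\ge3$. For generic $S$,
\[
\|T_\lambda\|\lesssim\begin{cases}
\lambda^{-N/(2m)}&\text{if } mn_Z>N,\\
\lambda^{-n_Z/2}(\log\lambda)^{1/2}&\text{if } mn_Z=N,\\
\lambda^{-n_Z/2}&\text{if } mn_Z<N.
\end{cases}
\]
If $a(0,0)\neq0$, the powers of $\lambda$ cannot be improved for any $S$, and the logarithmic bound is attained on a nonempty open set of phases.
\end{thm}

\begin{thm}\label{false}
The conjecture fails for a quintic whenever $n_X\ge3$. It also fails for a cubic in $(8+4)$--dimensions.
\end{thm}

Now let $n_X=n_Z=2$. Two phases are \emph{equivalent} if they differ by linear changes of $x$ and of $z$, possibly followed by the interchange of $x$ and $z$. Let $q,q'$ denote quadratic forms and $\ell$ a linear form in $x$, and let $e_1=(1,0)$. We call a cubic \emph{unstable} if it is equivalent to one of
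\begin{align}
&z_1q+z_2q'+z_2^2\ell,\tag{U1}\\
&z_1x_2(x_2+z_2)+z_2q'+z_2^2\ell,\tag{U2}\\
&\text{a multiple of }x_2.\tag{U3}
\end{align}
Our main result places no hypothesis on the cubic.

\begin{thm}\label{main}
Let $S\neq0$ be a cubic on $\R^{2+2}$, and let $a(0,0)\ne0$. If $S$ is not unstable, then $\|T_\lambda\|\sim\lambda^{-2/3}$. If $S$ is unstable, its decay is given, up to equivalence, by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l|l}
&S&\|T_\lambda\|\sim&\text{weights}\\ \hline
\mathrm{(i)}&\mathrm{(U1)},\ q\text{ nondegenerate},\ \ell\ne0,\ \ell\nmid q&\lambda^{-5/8}&\frac12,\frac12;0,\frac14\\
\mathrm{(ii)}&\mathrm{(U2)},\ q'(e_1)\ne0&\lambda^{-5/8}&\frac14,\frac12;0,\frac12\\
\mathrm{(iii)}&z_1x_1x_2+z_2q'+z_2^2x_2,\ \ q'(e_1)\ne0&\lambda^{-3/5}&\frac25,\frac35;0,\frac15\\
\mathrm{(iv)}&z_1x_2^2+z_2q'+z_2^2\ell,\ \ q'(e_1)\ell(e_1)\ne0&\lambda^{-7/12}&\frac13,\frac12;0,\frac13\\
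\mathrm{(v)}&z_1x_2^2+z_2x_1^2+z_2^2x_2&\lambda^{-9/16}&\frac38,\frac12;0,\frac14\\
\mathrm{(vi)}&x_1x_2z_1+z_1^2\ell+cx_2^2z_2,\ \ c\,\ell(e_1)=0&\lambda^{-1/2}(\log\lambda)^{1/2}&\\
\mathrm{(vii)}&x_1^2z_1+x_2z_1^2&\lambda^{-3/8}&\frac14,0;\frac12,0\\
\mathrm{(viii)}&x_1^2z_1+x_1z_1^2&\lambda^{-1/3}&\frac13,0;\frac13,0\\
\mathrm{(ix)}&x_1^2z_1&\lambda^{-1/4}&\frac12,0;0,0\\
\mathrm{(x)}&\text{every other unstable cubic}&\lambda^{-1/2}&
\end{array}
\]
In every case the power of $\lambda$ is $-1/(2\dm(S))$.
\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Thus $\|T_\lambda\|\lesssim\lambda^{-2/3}$ if and only if $\dm(S)=3/4$. The unstable cubics form a set of codimension at least three. The last column lists weights for $(x_1,x_2;z_1,z_2)$, to be used in the proof.
\item The upper bounds hold for every amplitude.
\item Rows (viii) and (ix) belong to the $(1+1)$--dimensional theory, and row (vii) is due to \cite{tx,lt1}. For the phase $x_1x_2z_1$ in row (vi), see \cite{tang,xu}.
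\item We do not settle the conjecture in $(2+1)$-- or $(2+2)$--dimensions when $m\ge4$.
\item Several ideas are borrowed. Dyadic decomposition by the size of the Hessian comes from \cite{ps94}. Proposition \ref{fold} adapts the argument of Greenleaf and Seeger \cite{gs94} for one-sided folds to higher corank. The localization along kernel vector fields and the sheared boxes in \S7 come from Comech and Cuccagna \cite{cc} and Greenleaf and Seeger \cite{gs02}. Dimension counts for the rank of a generic Hessian were used by Gressman \cite{gr}.
\end{enumerate}

\section{Local estimates}

\subsection{Notation}
For a product set $U=E\times F$, let $\|e^{iP}\|_U$ be the norm of the operator from $L^2(F)$ to $L^2(E)$ with kernel $e^{iP}$. It does not increase when $U$ shrinks. Expansion in Fourier series shows that inserting an amplitude from a bounded subset of $C_0^\infty$ costs only a constant factor. Let $\mathcal P$ be the space of real polynomials of degree at most $m$, modulo pure terms.

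\begin{defn}
We say that $P\in\mathcal P$ has \emph{decay $s$} at $p$ if $\|e^{i\mu P}\|_U\lesssim\mu^{-s}$ for $\mu\ge1$, on some product neighborhood $U$ of $p$. The decay is \emph{stable} if the same $U$ and the same constant serve for all phases near $P$ in $\mathcal P$. Let $\sigma(P,p)$ be the supremum of the stable decay rates.
\end{defn}

The function $\sigma$ is lower semicontinuous, and is invariant under affine changes of $x$ and of $z$. If $\sigma>s$ on a compact set of pairs $(P,p)$, the decay $s$ holds uniformly near that set. By Cauchy--Schwarz, stable decay for a phase with some of its variables frozen implies the same stable decay for the phase itself.

At a point $p$, let $r$ be the rank of $P_{xz}(p)$. Let $K\subset\R^{n_X}$ and $L\subset\R^{n_Z}$ be its left and right kernels, of dimensions $k=n_X-r$ and $l=n_Z-r$. We often use coordinates $x=(x',x'')$, $z=(z',z'')$, centered at $p$, in which $P_{xz}(p)=\operatorname{diag}(I_r,0)$. Write the cubic part of the Taylor expansion at $p$ as
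\[
C(x,z)=A(x,x;z)+B(x;z,z),
\]
with $A,B$ trilinear and symmetric in the repeated arguments. Put
\[
f_X=\dim\{v\in K:A(v,K;L)=0\},\qquad f_Z=\dim\{w\in L:B(K;L,w)=0\},
\]
and $f=f_X+f_Z$. Finally, let $\pi_L(x,z)=(x,\nabla_xP)$ and $\pi_R(x,z)=(z,\nabla_zP)$.

\subsection{Two estimates by $T^*T$}
Suppose that $P$ has degree at most two in $x$, with $P_{xx}=M(z)$, and that $E$ lies in a fixed ball. Majorize $1_E$ by a Gaussian. The kernel of $T^*T$ is then a Gaussian integral, and Schur's test gives
\begin{equation}\label{gauss}
\|e^{i\lambda P}\|_{E\times F}^2\lesssim\sup_{z\in F}\int_F\big|\det\big(I+i\lambda(M(w)-M(z))\big)\big|^{-1/2}dw .
\end{equation}
In particular, in $(1+1)$--dimensions, for fixed $c\ne0$ and arbitrary real $g$,
\begin{equation}\label{quarter}
\|e^{i\lambda(cx^2z+xg(z))}\|_{E\times F}\lesssim(|F|/\lambda)^{1/4}.
\end{equation}

\begin{proposition}\label{fold}
Suppose that $A(\cdot,\cdot\,;w)$ has rank at least $\rho$ on $K$ for all $w\in L\setminus0$. Then
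\[
\sigma(P,p)\ge\frac r2+\min\Big(\frac l2,\frac\rho4\Big).
\]
If $\rho>2l$, then $P$ has stable decay $n_Z/2$ at $p$.
\end{proposition}

\begin{proof}
We use H\"ormander's theorem \cite{hor}: a nondegenerate mixed Hessian in $(r+r)$--dimensions gives the bound $\mu^{-r/2}$, uniformly over bounded families of phases and amplitudes with the determinant bounded below. This settles the case $l=0$, so let $l\ge1$.

Insert a cutoff $\chi$ supported near $p=0$. Freeze $z''$ and $w''$ in the kernel of $T^*T$, and put $h=w''-z''$. By Schur's test it is enough to bound the resulting operator on $L^2(\R^r)$ by $\mu^{-r}(1+\mu|h|)^{-\rho/2}$.

After a unitary Fourier transform in $z'$, its kernel is a constant times
\[
\mu^{r/2}\int e^{i\mu(P(x,w)-P(x,z)+z'\cdot\zeta)}\chi(x,w)\overline{\chi(x,z)}\,dx'\,dz'\,dx''.
\]
For $\zeta$ outside a small ball this is rapidly decreasing in $\mu$ and $\zeta$, by integration by parts in $z'$. For small $\zeta$ the phase is nondegenerate in $(x',z')$. When $h=0$, the critical point is given by $z'=w'$ and $\nabla_{z'}P(x,w)=\zeta$, and the critical value is $w'\cdot\zeta$. Stationary phase therefore turns the kernel into
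\[
\mu^{-r/2}\int e^{i\mu(w'\cdot\zeta+h\cdot G)}\,b\,dx'',
\]
where $G$ is smooth and $b$ is bounded in $C_0^\infty$. At $h=0$ we have $G=\nabla_{z''}P(x,w)$, with $x'$ determined by $\nabla_{z'}P(x,w)=\zeta$.

At the base point $\partial x'/\partial x''=0$ and $\nabla_x\nabla_{z''}P=0$. Hence, for every unit vector $\omega\in L$, the function $\omega\cdot G$ has a critical point there in $x''$, with Hessian $2A(\cdot,\cdot\,;\omega)|_K$. Cover the unit sphere of $L$ by finitely many small caps. For $h/|h|$ in one cap, choose $\rho$ linear coordinates in $x''$ in which this Hessian is nondegenerate. If $\mu|h|\ge1$, stationary phase in those coordinates gives the factor $(\mu|h|)^{-\rho/2}$.

Whether or not $\mu|h|\ge1$, what remains is an integral of operators with bounded amplitudes and with phases $\mu(w'\cdot\zeta+O(|h|))$, the error being measured in $C^\infty$. Each has norm $O(\mu^{-r/2})$. All steps are uniform for nearby phases.
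\end{proof}

Freezing all but one variable in each of $K$ and $L$, and taking adjoints if necessary, we obtain
\begin{equation}\label{onefold}
\sigma(P,p)\ge\tfrac r2\ \text{ always},\qquad \sigma(P,p)\ge\tfrac r2+\tfrac14\ \text{ if }C|_{K\times L}\ne0 .
\end{equation}

\subsection{Reduction of the corank}
The next two propositions are proved in \S7. The first permits an induction on the corank. For a bilinear form $E$ on $K\times L$, define the \emph{model}
\[
P_E=x'\cdot z'+E(x'',z'')+C(x'',z''),\qquad x',z'\in\R^r,\quad(x'',z'')\in K\times L .
\]

\begin{proposition}\label{zoom}
If $k,l\ge1$, then
\[
\sigma(P,p)\ge\min\Big\{\frac{N+r-f}6,\ \min_{1\le|E|\le4}\sigma(P_E,0)\Big\}.
\]
The first term can be replaced by a strictly larger number if $f_Z\ge1$ and $p$ is isolated among the points of rank $r$ in its $\pi_L$--fiber. The same is true with $f_X$ and $\pi_R$.
\end{proposition}

For the second, let $m=3$ and $n_X=n_Z=2$. At a point of rank one, write $K=\R v$ and $L=\R w$. Call the point \emph{flat} if $A(v,v;w)=B(v;w,w)=0$. In linear coordinates with $v=w=e_1$, let $c_1,c_2,c_3,c_4$ be the coefficients in $C$ of
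\[
x_1x_2z_1,\qquad x_2z_1^2,\qquad x_1^2z_2,\qquad x_1z_1z_2 .
\]
At a flat point these vanish exactly when, respectively,
\[
A(v,\cdot\,;w)=0,\qquad B(\cdot\,;w,w)=0,\qquad A(v,v;\cdot)=0,\qquad B(v;w,\cdot)=0 .
\]
A flat point is \emph{exceptional} if $c_1c_4=c_2c_3=0$.

\begin{proposition}\label{quartic}
At a point of positive rank that is not exceptional, $\sigma(P,p)\ge3/4$. At a flat point with $c_1c_3\ne0$, we have $\sigma(P,p)\ge5/8$.
\end{proposition}

For flat points with $c_1c_2c_3c_4\ne0$, this follows from \cite[Thm.~1.1]{gs02}.

\subsection{Weighted shells}
Give the $N$ coordinates weights $\alpha_i\ge0$, with sum $|\alpha|$. Let $D_\tau$ multiply the $i$th coordinate by $\tau^{\alpha_i}$, and let $W$ be the span of the axes of weight zero.

\begin{lemma}\label{shell}
Let $V\perp W$ be a $D_\tau$--invariant subspace that projects injectively to both $\R^{n_X}$ and $\R^{n_Z}$. Suppose that $P_{u,\tau}=\tau^{-1}P(u+D_\tau\,\cdot)$ tends to $P_*$ in $\mathcal P$ as $\tau\to0$ and $u\to0$ in $V$. If $\sigma(P_*,p)>|\alpha|/2$ for all $p\notin V+W$, then $P$ has decay $|\alpha|/2$ at the origin.

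If $P_{u,\tau}=P_*$ identically, it suffices that $P_*$ have some decay greater than $|\alpha|/2$ at each such $p$.
\end{lemma}

\begin{proof}
Use a smooth partition of unity on $(V+W)^\perp$, adapted to $D_\tau$, with dyadic $\tau\ge\tau_0\sim1/\lambda$. The piece of scale $\tau_0$ contains the origin. Cut each piece further by the $D_\tau$--image of a lattice partition of unity on $V$, and insert a fixed cutoff on $W$.

For fixed $\tau$, the pieces are supported in the sets $D_\tau(j+\Omega)$, where $j$ runs over a lattice in $V$ and $\Omega$ is a fixed compact set. Their $x$--projections overlap boundedly, and so do their $z$--projections. The norm of their sum is therefore bounded by a constant times the largest of their norms.

Each piece rescales to $\tau^{|\alpha|/2}$ times an operator with phase $\lambda\tau P_{u,\tau}$, where $u=D_\tau j$. For $\tau>\tau_0$ its amplitude is fixed and is supported away from $V+W$. Only pieces with small $u$ and $\tau$ meet a small neighborhood of the origin. Hence, for some $s>|\alpha|/2$, the total is at most a constant times $\sum_{\tau\ge\tau_0}\tau^{|\alpha|/2}(\lambda\tau)^{-s}\lesssim\lambda^{-|\alpha|/2}$.
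\end{proof}

For homogeneous $S$, decay at the origin gives the same bound for $T_\lambda$ with any amplitude, by scaling.

\section{Generic homogeneous phases}

In this section $n_X\ge n_Z$. We prove the upper bounds in Theorem \ref{generic}.

\subsection{Dimension counts}
Let $K_1,L_1$ be the kernels of $S_{xz}(p)$, of dimensions $k_1,l_1$. A \emph{block} at $p$ is a pair of subspaces $K\subset K_1$, $L\subset L_1$, of dimensions $k=n_X-r$ and $l=n_Z-r\ge1$ for some $r$. We compute $f_X$ and $f_Z$ for a block by restricting $C$ to $K\times L$.

\begin{lemma}\label{count}
For generic $S$, the following hold at every $p\ne0$.
\begin{enumerate}[\rm(a)]
\item Every block satisfies
\begin{equation}\label{ineq}
(k-1)(l-1)+(l_1-l)^2+l\binom{f_X+1}2+k\binom{f_Z+1}2\le2r .
\end{equation}
\item If $l_1=2$, $l=1$ and $C|_{K\times L}=0$, the left side of \eqref{ineq} may be increased by the number of the following conditions that hold:
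\[
A(K,K_1;L)=0,\quad B(K_1;L,L)=0,\quad A(K,K;L_1)=0,\quad B(K;L,L_1)=0.
\]
\item If $(K,L)=(K_1,L_1)$, and $A(\cdot,\cdot\,;w)$ has nullity $j$ on $K$ for some $w\in L\setminus0$, then $(k-2)(l-1)+\binom{j+1}2\le2r$.
\item The fibers of $\pi_L$ are finite. Each fiber of $\pi_R$ contains only finitely many points of rank less than $n_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p=(x_0,z_0)\ne0$. The cubic $C$ is a constant multiple of $\partial_p^{m-3}S$, so the linear map $S\mapsto C$ is onto. By Euler's identity, $C_{xz}(p)=(m-2)S_{xz}(p)$.

Suppose that $x_0\ne0$, and let $\phi$ be linear with $\phi(x_0)=1$. For bilinear $M$, the cubic $\phi(x)M(x,z)$ has mixed Hessian $M+\phi\otimes M(x_0,\cdot)$ at $p$, and this is an invertible function of $M$. The case $z_0\ne0$ is symmetric. So $S_{xz}(p)$ is an arbitrary matrix, and having corank $l_1$ is a condition of codimension $k_1l_1$.

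First suppose $p\notin K_1\times L_1$, say $x_0\notin K_1$. We can take $\phi|_{K_1}=0$. Thus $C|_{K_1\times L_1}$ is still arbitrary once $S_{xz}(p)$ is prescribed. The direction of $p$ depends on $N-1=2r+k+l-1$ parameters, and the block on $(l_1-l)(k+l)$ parameters. Hence the phases for which some block satisfies a given condition of codimension $\kappa$ form a semialgebraic set of codimension at least
\[
k_1l_1+\kappa-(l_1-l)(k+l)-(N-1)=(k-1)(l-1)+(l_1-l)^2+\kappa-2r .
\]
We discard this set whenever the right side is positive.

The condition $f_X\ge j$ has codimension at least
\[
l\Big(j(k-j)+\binom{j+1}2\Big)-j(k-j)\ge l\binom{j+1}2 .
\]
The condition on $f_Z$ is symmetric, and involves $B$ instead of $A$. This gives (a). The four conditions in (b) involve disjoint, nonempty sets of further coefficients. The condition in (c) has codimension at least $\binom{j+1}2-(l-1)$.

Now suppose $p\in K_1\times L_1$. The direction of $p$ has only $k_1+l_1-1$ parameters, so the codimension is at least $(k_1-1)(l_1-1)$. It is also positive if $x_0=0$ or $z_0=0$. We are left with $l_1=1$ and $x_0,z_0\ne0$, and any further proper condition is generically avoided. Here $C|_{K_1\times L_1}=t\,q(x)+t^2\ell(x)$, with $t$ a coordinate on $L_1$. It is subject only to $dq(x_0)+2t_0\ell=0$, since the other entries of the Hessian can be adjusted by using forms $M$ that vanish on $K_1\times L_1$. So generically $q$ is nondegenerate and $\ell\ne0$. Then $f_X=f_Z=j=0$, and (a)--(c) are trivial.

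For (d), generically the $n_X$ forms $\nabla_xS(0,z)$ have no common zero in $\mathbb C^{n_Z}\setminus0$. By Bertini's theorem, generically the $n_Z$ forms $\nabla_zS(x,0)$ have independent differentials at their common zeros in $\mathbb C^{n_X}\setminus0$. It follows that the complex algebraic sets defined by the equations in (d) have no points at infinity. They are therefore finite.
\end{proof}

\subsection{Decay away from the origin}

\begin{proposition}\label{away}
Let $S$ be generic and $p\ne0$.
\begin{enumerate}[\rm(a)]
\item If $n_X\ge2n_Z$, then $\sigma(S,p)\ge n_Z/2$. If $n_X>2n_Z$, then $S$ has stable decay $n_Z/2$ at $p$.
\item If $n_Z\ge2$, $n_X<2n_Z$ and $(n_X,n_Z)\ne(2,2)$, then $\sigma(S,p)>N/6$.
\item If $n_X=n_Z=2$, then $\sigma(S,p)>1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Points of full rank are covered by H\"ormander's theorem.

(a) Here $k\ge2$, so Lemma \ref{count}(c) gives $\binom{j+1}2\le2r$. Hence $j\le r$. We may thus apply Proposition \ref{fold} with $\rho=k-r=2l+n_X-2n_Z$.

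(b) Consider $S$ at $p$, together with all the models obtained by applying Proposition \ref{zoom} repeatedly. The kernels of each of these phases form a block at $p$, unless they have $l=0$, and its cubic part on that block is the restriction of $C$. We show that $\sigma>N/6$ for all of them, by induction on $l$. For $l=0$ we have $\sigma\ge n_Z/2>N/6$. By Proposition \ref{zoom}, the inductive step succeeds if $f<r$, or if $f=r$ and the isolation hypothesis holds.

If $l\ge2$, then \eqref{ineq} gives $1+2f\le2r$, so $f<r$. Let $l=1$. Then $r=n_Z-1\ge1$, $f_Z\le1$, $f_X\le k$, and
\begin{equation}\label{lone}
(l_1-1)^2+\binom{f_X+1}2+kf_Z\le2r .
\end{equation}
If $f>r$, this forces $r=k=1$, which is the excluded case $(2,2)$. So suppose that $f=r$. If $l_1=1$, the phase is $S$ itself, and Lemma \ref{count}(d) gives the isolation hypothesis.

There remains $f=r$ with $l_1\ge2$. Applying \eqref{ineq} to $(K_1,L_1)$ shows that $l_1<n_Z$, so $r\ge2$. It also shows that $k\le2r-2$ if $l_1=2$. Since $\binom{f_X+1}2+kf_Z\ge\binom{r+1}2-1$, inequality \eqref{lone} leaves only
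\[
l_1=2,\qquad(r,k)\in\{(2,2),(2,1),(3,2)\}.
\]
If $(r,k)=(2,2)$, then $f<k+l$. So $C|_{K\times L}\ne0$, and \eqref{onefold} gives $\sigma\ge5/4>7/6=N/6$.

In the other two cases $f=k+l$, so $C|_{K\times L}=0$. By Lemma \ref{count}(b), none of the four conditions listed there holds when $(r,k)=(3,2)$. At most one holds when $(r,k)=(2,1)$, and in that case we are free to interchange $x$ and $z$. We may therefore assume that $B(K_1;L,L)\ne0$ and $B(K;L,L_1)\ne0$.

Choose coordinates $(u,y)$ on $K_1$ and $(t,w)$ on $L_1$, so that the model has $E=yw$. The $\pi_L$--fiber through the origin is given by $x=0$, $z'=0$ and
\[
w+\beta t^2+O(|tw|+w^2)=0,\qquad \gamma\,tw+O(w^2)=0,
\]
with a scalar $\beta\ne0$ and a vector $\gamma\ne0$. The origin is an isolated solution, and the induction is complete.

(c) By \eqref{ineq} the rank is at least one. When it equals one, $f\le2$. Proposition \ref{zoom} gives $\sigma\ge(5-f)/6$, and by Lemma \ref{count}(d) the inequality is strict when $f=2$.
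\end{proof}

\begin{proof}[\bf Proof of the upper bounds in Theorem \ref{generic}]
The case $n_X=n_Z=1$ is Theorem A. Cubics in $(2+2)$--dimensions are covered by Theorem \ref{main}, whose proof does not use this section.

Next let $m=3$ and $n_X=2n_Z$. Then $M(z)=S_{xx}$ is linear in $z$. For generic $S$, the map $M$ on $\R^{n_Z}\setminus0$ is transverse to the finitely many congruence classes of symmetric matrices, by Sard's theorem. Thus $(g,h)\mapsto g^tM(h)g$ is a submersion on $GL(n_X)\times(\R^{n_Z}\setminus0)$. The function $|\det|^{-1/2}$ is locally integrable on symmetric matrices, as one sees by integrating in the eigenvalues. Hence $|\det M|^{-1/2}$ is integrable on the unit sphere. Now \eqref{gauss} gives
\[
\|T_\lambda\|^2\lesssim\int_{|h|\lesssim1}\min\big(1,\lambda^{-n_Z}|\det M(h)|^{-1/2}\big)\,dh\lesssim\lambda^{-n_Z}\log\lambda .
\]

In all other cases Proposition \ref{away} gives a decay $s$ on compact sets away from the origin. We have $s>N/(2m)$ if $mn_Z>N$, and $s=n_Z/2$ otherwise. For dyadic $\tau$, consider the sets
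\[
\{\tau/2<|x|\le\tau,\ |z|\le\tau\}\qquad\text{and}\qquad\{|x|\le\tau/2,\ \tau/2<|z|\le\tau\}.
\]
By scaling, the operator on each has norm $\lesssim\tau^{N/2}\min(1,(\lambda\tau^m)^{-s})$. The first family has disjoint $x$--projections and the second has disjoint $z$--projections. Therefore
\[
\|T_\lambda\|^2\lesssim\sum_{\tau\lesssim1}\tau^N\min\big(1,(\lambda\tau^m)^{-2s}\big),
\]
which gives the three stated bounds.
\end{proof}

\section{Sharpness and the Newton distance}

\subsection{Lower bounds}
Assume that $a(0,0)\ne0$. If $E\times F$ lies in a small neighborhood of the origin and $|\lambda S|\le1/2$ on it, then testing on $1_E$ and $1_F$ gives
\begin{equation}\label{knapp}
\|T_\lambda\|\gtrsim(|E||F|)^{1/2}.
\end{equation}
Call nonnegative weights $\alpha$ \emph{admissible} if every monomial of $S$ has weight at least one. By linear programming duality, $1/\delta(S)$ is the minimum of $|\alpha|$ over admissible weights. Applying \eqref{knapp} to boxes with sides $\epsilon\lambda^{-\alpha_i}$, in any linear coordinates, gives
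\begin{equation}\label{lower}
\|T_\lambda\|\gtrsim\lambda^{-|\alpha|/2}\qquad\text{for all admissible }\alpha .
\end{equation}

Equal weights $1/m$ give the lower bound $\lambda^{-N/(2m)}$. Weights $0$ on $x$ and $1$ on $z$ give $\lambda^{-n_Z/2}$.

Suppose that $mn_Z=N$, and that $g(x)=\nabla_zS(x,0)$ has a nonzero real zero at which $dg$ is onto. This defines a nonempty open set of phases. Take
\[
E=\{|x|\le\epsilon,\ |g(x)|\le\lambda^{-1/2}\},\qquad F=\{|z|\le\epsilon\lambda^{-1/2}\}.
\]
Each small dyadic shell $|x|\sim\tau$ with $\tau^{m-1}\gg\lambda^{-1/2}$ contributes at least a constant times $\tau^{n_X}(\lambda^{1/2}\tau^{m-1})^{-n_Z}=\lambda^{-n_Z/2}$ to $|E|$. Hence $|E||F|\gtrsim\lambda^{-n_Z}\log\lambda$. This completes the proof of Theorem \ref{generic}.

For Theorem \ref{main}, the weights in the table are admissible, and they give the stated lower bounds. Lemma \ref{normal} will supply admissible weights with sum one in rows (vi) and (x). For the logarithm in row (vi), take
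\begin{gather*}
E=\{|x_1|\le\epsilon,\ |x_2|\le\epsilon\lambda^{-\gamma},\ |x_1x_2|\le\lambda^{\beta-1}\},\\
F=\{|z_1|\le\epsilon\lambda^{-\beta},\ |z_2|\le\epsilon\}.
\end{gather*}
Here $(\beta,\gamma)=(\frac12,0)$ if $c=0$, and $(\beta,\gamma)=(\frac14,\frac12)$ otherwise. Then $|E||F|\sim\lambda^{-1}\log\lambda$.

Once the upper bounds are proved, \eqref{lower} shows that these weights minimize $|\alpha|$ over all linear coordinates. The power of $\lambda$ is therefore $-1/(2\dm(S))$.

\subsection{Counterexamples}

\begin{proof}[\bf Proof of Theorem \ref{false}]
Let $S=z_1q(x)^2$, where $q=x_1^2+x_2^2-x_3^2$. Apply \eqref{knapp} with $E=\{|x|\le\epsilon,\ |q|\le\lambda^{-1/2}\}$ and $F$ a small ball. This gives $\|T_\lambda\|\gtrsim\lambda^{-1/4}$.

Take any linear coordinates, and admissible weights $\alpha_i$ on $x$ and $\beta_k$ on $z$. The matrix of $q$ has a nonzero principal minor of order three. Expanding it, we find a monomial of $q$ of weight at most $\frac23\sum\alpha_i$. The least weight of a monomial is additive under products, so $1\le\frac43\sum\alpha_i+\sum\beta_k$. Hence $1/(2\dm)\ge3/8>1/4$.

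For the cubic, let $x=(U,V)$ and $z=Z$ consist of $2\times2$ matrices, and let $S=\sum Z_{ik}U_{ij}V_{jk}$. The cone $\{UV=0\}\subset\R^8$ contains a five-dimensional manifold of pairs of rank one. So \eqref{knapp} gives $\|T_\lambda\|\gtrsim\lambda^{-3/2}$.

Given linear coordinates and admissible weights, apply Gram--Schmidt to the coordinates of $x$, and to those of $z$, in order of decreasing weight. The weights remain admissible, so we may assume that the coordinates are orthonormal. Put $t_{ijk}=\partial_{x_i}\partial_{x_j}\partial_{z_k}S$. Then
\[
\sum_{j,k}t_{ijk}t_{i'jk}=2\delta_{ii'},\qquad\sum_{i,j}t_{ijk}t_{ijk'}=4\delta_{kk'},
\]
since these identities hold in the original coordinates and are orthogonally invariant. It follows that
\[
16=\sum t_{ijk}^2\le\sum t_{ijk}^2(\alpha_i+\alpha_j+\beta_k)=4\sum\alpha_i+4\sum\beta_k .
\]
Hence $1/(2\dm)\ge2>3/2$.
\end{proof}

\section{Unstable cubics in $2+2$ dimensions}

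In this section we prove the upper bounds in the table. All variables range over a fixed bounded set.

\subsection{Normal forms}

\begin{lemma}\label{normal}
An unstable cubic is equivalent to one in rows {\rm(i)--(v)}, or to one which is
\[
\text{\rm(a) linear in }z,\qquad\text{\rm(b) in the ideal }(x_2,z_2)^2,\qquad\text{or \rm(c) divisible by }x_2 .
\]
In these three cases the weights $(\frac12,\frac12;0,0)$, $(0,\frac12;0,\frac12)$ and $(0,1;0,0)$, respectively, are admissible.
\end{lemma}

\begin{proof}
A cubic (U2) is in row (ii) or satisfies (b). Consider (U1). If $\ell=0$ we have (a), and if $q=0$ the cubic is divisible by $z_2$. So assume that neither vanishes.

If $q$ is nondegenerate and we are not in row (i), we may take $q=x_1x_2$ and $\ell=x_2$. This is row (iii) or case (c). If $q$ is degenerate, take $q=x_2^2$. Then (b) holds unless $q'(e_1)\ne0$, and we are in row (iv) if also $\ell(e_1)\ne0$. If $q'(e_1)\ne0=\ell(e_1)$, shears of $x_1$ and $z_1$ remove the terms $x_1x_2z_2$ and $x_2^2z_2$, and a scaling gives row (v).
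\end{proof}

\subsection{Rows (i)--(v)}
For the first three rows we apply Lemma \ref{shell} with the weights in the table, so that $W$ is the $z_1$--axis. Put $c=q'(e_1)$.

\emph{Row} (i). Take $V=0$ and $P_*=z_1q+z_2^2\ell$. The mixed Hessian has columns $\nabla q$ and $2z_2\nabla\ell$, and is nonzero off $W$. At a flat point, $w_1q(v)=\ell(v)w_2^2=0$. If the point is exceptional, then also $q(v)=0$ or $w_2=0$. Since $q$ and $\ell$ have no common nonzero real zero, either of these implies the other. Now $w_2=0$ gives $\nabla q(x)=0$, and $\ell(v)\ne0$ gives $z_2=0$. So there is no exceptional point off $W$, and there $\sigma\ge3/4>5/8$.

\emph{Row} (ii). The set $V=\{S_{xz}=0\}$ is a line spanned by a vector $(*,1;*,-2)$. After shears of $x_1$ and $z_1$, which preserve the form of $S$, it is spanned by $(0,1;0,-2)$. Translation along $V$ changes $S$ only by pure terms. Thus $P_*=z_1x_2(x_2+z_2)+cx_1^2z_2$, with mixed Hessian
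\[
\begin{pmatrix}0&2cx_1\\2x_2+z_2&z_1\end{pmatrix}.
\]
Off $V+W$, at least one off-diagonal entry is nonzero. If both are, the rank is two. If only $x_1$ vanishes, then $v=e_1$ and $w_2\ne0$. If only $2x_2+z_2$ vanishes, then $w=e_1$ and $v_2\ne0$. In both cases $A(v,v;w)\ne0$. So $\sigma\ge3/4>5/8$.

\emph{Row} (iii). Take $V=0$ and $P_*=z_1x_1x_2+cx_1^2z_2+x_2z_2^2$. The mixed Hessian
\[
\begin{pmatrix}x_2&2cx_1\\x_1&2z_2\end{pmatrix}
\]
is nonzero off $W$. At a flat point, $B(v;w,w)=v_2w_2^2=0$. If $v=e_1$, then $A(v,v;w)=cw_2=0$; so $w=e_1$ in any case. Then $x=0$ and $z_2\ne0$, so $v=e_1$ and $c_1c_3=c\ne0$. Hence $\sigma\ge5/8>3/5$ off $W$.

\emph{Row} (iv). Integrate first in $z_1$. By \eqref{quarter}, the operator from $z_1$ to $x_2$ with phase $\lambda x_2^2z_1$ has norm $O(\lambda^{-1/4})$. For fixed $x_2$, the remaining phase in $(x_1,z_2)$ is $cx_1^2z_2+\ell(e_1)x_1z_2^2$, up to pure terms and a bounded translation of $x_1$. Theorem A contributes the factor $\lambda^{-1/3}$.

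\emph{Row} (v). Use a smooth dyadic partition $\chi_Y(x_2)$, with $|x_2|\sim Y$ for $Y>Y_0\sim\lambda^{-1/2}$, and $|x_2|\lesssim Y_0$ on the last piece. Put
\[
g(x_2,z_2)=\chi_Y(x_2)\int e^{i\lambda x_2^2z_1}f(z)\,dz_1 .
\]
By Plancherel's theorem, or by Cauchy--Schwarz when $Y=Y_0$, both $g$ and $(\lambda Y)^{-1}\partial_{x_2}g$ have $L^2$ norm $\lesssim(\lambda Y)^{-1/2}\|f\|$. The Fourier transform in $x_2$ of this piece of the operator is
\[
\int e^{i\lambda x_1^2z_2}\,\widehat g(\xi-\lambda z_2^2,z_2)\,dz_2 .
\]
For fixed $\xi$, split the integral according to the integer part $j$ of $(\xi-\lambda z_2^2)/(\lambda Y)$. Each of the resulting sets has measure $O(Y^{1/2})$. Apply \eqref{quarter} on each set, then Cauchy--Schwarz in $j$ with the weight $1+j^2$, and integrate in $\xi$. The piece has norm $\lesssim\lambda^{-1/4}Y^{1/8}(\lambda Y)^{-1/2}$. The sum over $Y\ge Y_0$ is $O(\lambda^{-9/16})$.

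\subsection{Rows (vi)--(x)}
In row (vi) the determinant in \eqref{gauss} has modulus at least $1+\lambda^2(w_1-z_1)^2$. So $\|T_\lambda\|^2\lesssim\lambda^{-1}\log\lambda$. Row (vii) follows from Lemma \ref{shell} with $V=0$, since the rank is one off $W$. Rows (viii) and (ix) follow from Theorem A and \eqref{quarter}.

It remains to show that a nonzero cubic of type (a), (b) or (c) either is equivalent to one in rows (vi)--(ix), or satisfies $\|T_\lambda\|\lesssim\lambda^{-1/2}$.

\emph{Type} (a). Write $S=z_1q+z_2q'$. If $q$ and $q'$ have a common complex factor, $S$ is equivalent to a cubic of type (c). Otherwise $\det M(h)$ is a nondegenerate quadratic form in $h$, because its discriminant is a nonzero multiple of the resultant of $q$ and $q'$. Then $|\det M|^{-1/2}$ is locally integrable, and \eqref{gauss} gives the bound.

\emph{Type} (b). Write $S=x_1Q(x_2,z_2)+z_1Q'(x_2,z_2)+G(x_2,z_2)$. We may assume that $z_2^2$ occurs in $Q$ and $x_2^2$ occurs in $Q'$, since otherwise $S$ is equivalent to a cubic of type (c). The bilinear form of the operator is bounded by
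\[
\iint\Big|\int e^{i\lambda x_1Q}g(x)\,dx_1\Big|\,\Big|\int e^{i\lambda z_1Q'}f(z)\,dz_1\Big|\,dx_2\,dz_2 .
\]
By Cauchy--Schwarz and \eqref{quarter}, this is $O(\lambda^{-1/2}\|f\|\|g\|)$.

\emph{Type} (c). Write $S=x_2(x_1\ell_1(z)+x_2\ell_2(z)+b(z))$. First let $\ell_1\ne0$, say $\ell_1=z_1$. There are three cases.
\begin{itemize}
\item Suppose that $z_2^2$ occurs in $b$. On $|x_2|\sim Y\ge1/\lambda$, use Plancherel's theorem in $(x_1,z_1)$, and the adjoint of \eqref{quarter} in $(x_2,z_2)$. The squared norm is $\lesssim(\lambda Y)^{-1}(Y/\lambda)^{1/2}$, and the sum over dyadic $Y$ is $O(1/\lambda)$. The region $|x_2|\le1/\lambda$ also contributes $O(1/\lambda)$.
\item Suppose that $z_1z_2$ occurs in $b$ and $z_2^2$ does not. Then $S$ is equivalent to $x_2z_1(x_1+z_2)+cx_2^2z_2$. For fixed $x_1$ and $z_2$ the norm is $\lesssim(\lambda|x_1+z_2|)^{-1/2}$, and Schur's test applies.
\item If $b$ is a multiple of $z_1^2$, a shear of $x_1$ puts $S$ in row (vi).
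\end{itemize}
If $\ell_1=0$, then $S$ is equivalent to $z_1q(x)+z_1^2\ell(x)$. For indefinite $q$ this is row (vi), and for degenerate $q$ it is one of rows (vii)--(ix).

For definite $q$ we may take $S=z_1|x|^2$ or $S=z_1|x|^2+z_1^2x_1$. The first is handled by polar coordinates and Plancherel's theorem. The second equals $t^3/3+tx_2^2$ modulo pure terms, where $t=x_1+z_1$. It gives a convolution in $x_1$, so
\[
\|T_\lambda\|^2\lesssim\lambda^{-1}\sup_{s\in\R}\int_\R\operatorname{Ai}(s+y^2)^2\,dy .
\]
The supremum is finite, because $\operatorname{Ai}(u)^2\lesssim|u|^{-1/2}$ for $u<0$ and $\operatorname{Ai}(u)^2\lesssim e^{-u}$ for $u>0$. This completes the table.

\section{Decomposition for the remaining cubics}

Throughout this section, $S$ is a cubic on $\R^{2+2}$ that is not unstable. In particular, it is not divisible by a linear form in $x$ or in $z$.

\subsection{Exceptional points}
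Call an exceptional point \emph{critical} if $c_2=c_4=0$ or $c_1=c_3=0$.

\begin{lemma}\label{seven}
At every point $p$ of positive rank that is not critical, $S$ has decay $7/10$.
\end{lemma}

\begin{proof}
By Proposition \ref{quartic} we may assume that $p$ is exceptional. After interchanging $x$ and $z$ if necessary, we have $c_1=c_2=0$ and $c_3c_4\ne0$. Then
\[
S=ex_2^2z_1+z_2(c_3x_1^2+c_4x_1z_1)+e'x_1z_2^2+x_2z_2\cdot(\text{linear form}),
\]
and $e\ne0$ because $z_2\nmid S$. The first row and column of $S_{xz}$ vanish exactly on the line
\[
V=\{x_2=z_2=0,\ 2c_3x_1+c_4z_1=0\},
\]
which contains $p$. For $u\in V$ we have $S(p+u+\cdot)=S+S_{x_2z_2}(p+u)\,x_2z_2$ in $\mathcal P$.

Apply Lemma \ref{shell} to $S(p+\cdot)$, with weights $(\frac15,\frac25;\frac15,\frac35)$. The limit is
\[
P_*=\kappa x_2z_2+ex_2^2z_1+z_2(c_3x_1^2+c_4x_1z_1),\qquad\kappa=S_{x_2z_2}(p)\ne0 .
\]
Its mixed Hessian never vanishes, and at a point of rank one we may take $v_1=w_1=1$. Then $A(v,v;\cdot)\ne0$. So at an exceptional point of $P_*$ we must have $B(\cdot\,;w,w)=0$, which means that $w_2=0$. Flatness gives $ev_2^2=0$, so $v=w=e_1$ and the point lies on $V$. Thus $\sigma(P_*,\cdot)\ge3/4>7/10$ off $V$.
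\end{proof}

\subsection{Cubics with a critical point}
At a critical point we may assume that $c_2=c_4=0$. Then
\[
S=z_1x_2(\alpha x_1+\beta x_2+\gamma z_2)+z_2q'+z_2^2\ell ,
\]
and $\alpha\gamma\ne0$ because $S$ is not unstable. Linear changes of $x_1$ and $z_2$, followed by a shear of $z_1$, bring $S$ to the form
\begin{equation}\label{critform}
S=z_1x_2t+G,\qquad G=\gamma_1x_1^2z_2+\gamma_2x_1z_2^2+\gamma_3x_1x_2z_2+\gamma_4x_2^2z_2,
\end{equation}
where $t=x_1-z_2$ and $(\gamma_1,\gamma_2)\ne0$. For these phases we use orthogonality between the dyadic scales of $x_2$.

\begin{proposition}\label{endpoint}
For $S$ as in \eqref{critform}, the kernel $e^{iS}$ defines a bounded operator on $L^2(\R^2)$. Consequently, by scaling, $\|T_\lambda\|\lesssim\lambda^{-2/3}$.
\end{proposition}

\begin{proof}
Let $\tilde f$ be the partial Fourier transform of $f$ in $z_1$. The operator is
\[
f\longmapsto\int e^{iG}\tilde f(x_2t,z_2)\,dz_2 .
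\]
By Minkowski's inequality, the part $|t|\le2$ has norm $\lesssim\int_{|t|\le2}|t|^{-1/2}dt$.

Decompose the rest smoothly into pieces on which
\[
|t|\sim\tau,\qquad|x_2|\sim\tau Y,\qquad|x_1-\tau j|\lesssim\tau ,
\]
with $\tau\ge1$ and $Y>0$ dyadic, and $j\in\mathbb Z$. For fixed $\tau$, the $x$--supports of these pieces overlap boundedly. So do the sets on which they involve $\tilde f$. It therefore suffices to bound each piece by $C\tau^{-1/10}$.

Replace $(x_1,x_2,z_1,z_2)$ by
\[
\tau\,\big(j+x_1,\ Yx_2,\ Y^{-1}z_1+\gamma_3j,\ j+z_2\big).
\]
The piece becomes $\tau^2$ times an operator with phase $\tau^3(z_1x_2t+G_{j,Y})$, where
\[
G_{j,Y}=2j(\gamma_1+\gamma_2)x_1z_2+\gamma_1x_1^2z_2+\gamma_2x_1z_2^2+Y\gamma_3x_1x_2z_2+Y^2\gamma_4x_2^2z_2 .
\]
Its amplitude is a fixed function of $(x,z_2)$, compactly supported in $\{x_2t\ne0\}$. We must bound this operator by $C\tau^{-21/10}$.

Let $Z_0\gtrsim1$ be the largest modulus of a coefficient of $G_{j,Y}$, and let $C_0$ be a large constant. On $|z_1|\sim Z\ge C_0Z_0$, rescale $z_1$ by $Z$. The phase becomes $\tau^3Z$ times a small perturbation of $z_1x_2t$, whose mixed Hessian has determinant $-x_2z_1$. So these parts contribute $\sum_ZZ^{1/2}(\tau^3Z)^{-1}\lesssim\tau^{-3}$.

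On $|z_1|\le C_0Z_0$, rescale $z_1$ by $Z_0$. This gives a factor $Z_0^{1/2}$ and the parameter $\tau^3Z_0$. It now suffices to prove that the phases
\[
z_1x_2t+G_{j,Y}/Z_0
\]
have decay $7/10$, uniformly in $j$ and $Y$, on compact subsets of $\{x_2t\ne0\}$.

On that set the first column of the mixed Hessian is $(x_2,t)^t\ne0$. At a point of rank one we have $v=(t,-x_2)$ and $w_2\ne0$. Hence $A(v,v;e_1)\ne0$ and $B(v;w,e_1)\ne0$, so the point is not critical. Each of our phases is an affine image of a multiple of $S$, so Lemma \ref{seven} gives the decay for each one separately.

If uniformity failed, it would fail along a sequence of distinct polynomials $G_{j,Y}$ for which $G_{j,Y}/Z_0$ converges to
\[
G_*=\kappa x_1z_2+\theta(\gamma_1x_1^2z_2+\gamma_2x_1z_2^2)+\gamma_3'x_1x_2z_2+\gamma_4'x_2^2z_2\ne0 .
\]
After passing to a subsequence, there are two possibilities.
\begin{enumerate}
\item $Z_0\to\infty$. Then $\theta=0$ and $\gamma_3'\gamma_4'=0$.
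\item $Z_0$ is bounded. Then $Y\to0$, so $\gamma_3'=\gamma_4'=0$ and $\theta\ne0$. Moreover $\kappa=0$ if $\gamma_1+\gamma_2=0$.
\end{enumerate}
We claim that $z_1x_2t+G_*$ has no flat point with $x_2t\ne0$. By \eqref{onefold} it then has $\sigma\ge3/4$ on that set, which contradicts the choice of the sequence.

Put $g=\partial_{x_1}\partial_{z_2}G_*$. At a point of rank one we may take $w=(-g/x_2,1)$, and then
\[
B(v;w,w)=\theta\gamma_2t-g,\qquad A(v,v;w)=gt+\theta\gamma_1t^2-\gamma_3'tx_2+\gamma_4'x_2^2 .
\]
If both vanish, then
\[
g=\theta\gamma_2t,\qquad\theta(\gamma_1+\gamma_2)t^2-\gamma_3'tx_2+\gamma_4'x_2^2=0 .
\]
In case (1) this gives $\gamma_3'=\gamma_4'=0$, and then $\kappa=g=0$. So $G_*=0$, which is impossible. In case (2) it gives $\gamma_1+\gamma_2=0$, so that $\kappa=0$ and $g=-2\theta\gamma_2t$. Hence $\gamma_1=\gamma_2=0$, which is also impossible.
\end{proof}

\begin{proof}[\bf Completion of the proof of Theorem \ref{main}]
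If $S$ has a critical point, Proposition \ref{endpoint} applies. Suppose that it has none, and let $V=\{S_{xz}=0\}$. This is a linear subspace, and translation along it changes $S$ only by pure terms.

If $V$ contained a vector $(0,w)$ with $w\ne0$, then $B(\cdot\,;\cdot,w)=0$, and $S$ would be equivalent to a cubic (U1). The same holds for a vector $(v,0)$. So $V$ projects injectively to both factors. By Lemma \ref{seven}, $S$ has decay $7/10>2/3$ at every point off $V$. Lemma \ref{shell}, with all weights equal to $1/3$, now gives $\|T_\lambda\|\lesssim\lambda^{-2/3}$.
\end{proof}

\section{Proof of Propositions \ref{zoom} and \ref{quartic}}

\subsection{Almost orthogonality}

\begin{lemma}\label{cotlar}
Let $\mu\ge1$, and let $T=\sum_QT_Q$, where $Q$ runs over finitely many cubes of a fixed size. Suppose that $T_Q$ has phase $\mu\Psi$ and an amplitude $a_Q$ supported in $Q$, with $|\partial^\gamma a_Q|\lesssim\mu^{|\gamma|/2}$.

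Let $\xi$ be a list of some of the components of $\nabla_x\Psi$, and $\zeta$ a list of some of those of $\nabla_z\Psi$. Suppose that all derivatives of positive order of $\xi$ and $\zeta$ are bounded on the cubes. Suppose also that $(x,\xi)$ maps at most $M_L$ of the centers into any unit ball, and that $(z,\zeta)$ maps at most $M_R$. Then for every $\nu>0$,
\[
\|T\|\lesssim_\nu(M_LM_R)^{1/2}\big(\sup_Q\|T_Q\|+\mu^{-\nu}\big).
\]
\end{lemma}

\begin{proof}
Let $d$ be the distance between the values of $(x,\xi)$ at the centers of $Q$ and $Q'$, and suppose that $d$ is large. Either $T_Q^*T_{Q'}=0$, or the phase in its kernel has gradient of size $\sim d$ in the variables corresponding to $\xi$, with bounded higher derivatives in those variables. Each integration by parts then gains a factor $\mu^{-1/2}d^{-1}$.

For fixed $Q$, the number of $Q'$ within distance $d\ge1$ is $O(M_Ld^{2N})$. Hence
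\[
\sum_{Q'}\|T_Q^*T_{Q'}\|^{1/2}\lesssim M_L\big(\sup_Q\|T_Q\|+\mu^{-\nu}\big).
\]
The same estimate holds for $T_QT_{Q'}^*$, with $M_R$. By the Cotlar--Stein lemma \cite[Ch.~VII]{stein}, $\|T\|$ is at most the geometric mean of these two bounds.
\end{proof}

We also use an elementary count. Let $F$ be an analytic map near $0\in\R^N$, with $\dim\ker dF(0)=j$. Fix a grid of side $\tau$. Uniformly for maps near $F$, the preimage of a ball of radius $\tau$ meets
\begin{equation}\label{cubes}
O(\tau^{-j})
\end{equation}
of the cubes in a small fixed neighborhood of $0$. To see this, use $N-j$ components of $F$ as part of a coordinate system, and estimate the volume of the preimage of a ball of radius $O(\tau)$.

If $j\ge1$ and $0$ is isolated in its fiber, then \eqref{cubes} improves to $O(\tau^{-j+\eta})$ for some $\eta>0$. Indeed, some component of $F$ is then nonconstant along one of the remaining coordinate axes. So one of its derivatives in that direction, of some order $n\ge1$, is nonzero at $0$. This persists under perturbation, and the one-dimensional sublevel set estimate gains a factor $\tau^{1/n}$.

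\subsection{Localization to sheared boxes}
Let $P^0$ be the given phase, with $p=0$ and $P^0_{xz}(0)=\operatorname{diag}(I_r,0)$. Let $P$ be any phase close to $P^0$, and let $U$ be a small neighborhood of $0$. On $U$ define
\[
\E=P_{x''z''}-P_{x''z'}P_{x'z'}^{-1}P_{x'z''} .
\]
This matrix vanishes exactly where $P_{xz}$ has rank $r$.

For $c\in U$, translate the origin to $c$. Then make the shears $x'\mapsto x'+\Lambda_cx''$ and $z'\mapsto z'+\Lambda'_cz''$ that turn $P_{xz}(c)$ into $\operatorname{diag}(P_{x'z'}(c),\E(c))$. Finally, for $\theta\in\{\frac32,2\}$ and $0<\tau\le1$, dilate $x',z'$ by $\tau^\theta$ and $x'',z''$ by $\tau$. Call the resulting affine map $\Delta_{c,\tau}$, and put
\[
P_{c,\tau}=\tau^{-2\theta}P\circ\Delta_{c,\tau}\in\mathcal P .
\]
The shears depend smoothly on $c$, and $\theta\le2$. So the linear part of $\Delta_{c,\tau}^{-1}\Delta_{c',\tau}$ is bounded when $|c-c'|\lesssim\tau$.

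\begin{lemma}\label{boxes}
Let $\mu=\lambda\tau^{2\theta}\ge1$, and let $a_\tau$ be an amplitude supported in $U$. Suppose that, uniformly for $c\in\supp a_\tau$,
\begin{enumerate}[\rm(a)]
\item each derivative of $a_\tau\circ\Delta_{c,\tau}$ is bounded at the origin, and
\item $\|e^{i\mu P_{c,\tau}}\|_{U_0}\lesssim\mu^{-s}$, for a fixed cube $U_0$ about the origin.
\end{enumerate}
Let $M_L$ bound the number of grid cubes of side $\tau$ that meet $\supp a_\tau\cap\pi_L^{-1}(\Omega)$, for every ball $\Omega$ of radius $\tau$. Define $M_R$ likewise. Then the operator with phase $\lambda P$ and amplitude $a_\tau$ has norm
\[
\lesssim(M_LM_R)^{1/2}\,\tau^{\theta r+(k+l)/2}\,\mu^{-s}.
\]
\end{lemma}

\begin{proof}
First cut the operator smoothly into cubes of side $\sim\tau$, and rescale all variables by $\tau$. The large parameter becomes $\lambda\tau^2\ge\tau^{2-2\theta}$. By (a), each derivative of the amplitude costs at most $\tau^{1-\theta}\le(\lambda\tau^2)^{1/2}$. So Lemma \ref{cotlar} applies, with the full gradients. Its error term is negligible, because $\lambda\tau^2\ge\mu/\tau$. It remains to bound the piece on a single cube by $\tau^{\theta r+(k+l)/2}\mu^{-s}$.

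Fix a point $c_0\in\supp a_\tau$ in that cube, and change variables by $\Delta_{c_0,\tau}$. This produces the factor $\tau^{\theta r+(k+l)/2}$ and the phase $\mu P_{c_0,\tau}$. The new domain is
\[
|x''|,|z''|\lesssim1,\qquad|x'|,|z'|\lesssim\tau^{1-\theta}.
\]
Since $\theta\le2$, Taylor's formula shows that on this domain
\[
\nabla_{x'}P_{c_0,\tau}=P_{x'z'}(c_0)z'+O(1),\qquad\nabla_{z'}P_{c_0,\tau}=P_{x'z'}(c_0)^tx'+O(1),
\]
and that all derivatives of positive order of these two functions are bounded.

Cut the domain into cubes of a small fixed side. Lemma \ref{cotlar} applies again, with these two partial gradients and with bounded multiplicities. If one of the small cubes contains the image of a point $c\in\supp a_\tau$, then $\Delta_{c,\tau}^{-1}\Delta_{c_0,\tau}$ carries it into $U_0$. By (a) and (b), its piece has norm $O(\mu^{-s})$.
\end{proof}

\subsection{Proof of Proposition \ref{zoom}}
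Take $\theta=3/2$, and let $s$ be less than the claimed lower bound. Decompose a cutoff on $U$ smoothly into dyadic pieces $a_\tau$, on which $\tau\le|\E|\le4\tau$. Stop at $\tau_0\sim\lambda^{-1/3}$, with a last piece on which $|\E|\le4\tau_0$. Condition (a) of Lemma \ref{boxes} is clear.

If $U$ is small and $P$ is close to $P^0$, only small $\tau$ occur. Every monomial of degree at least three, other than the cubics in $(x'',z'')$, acquires a factor $O(\tau^{1/2})$ in $P_{c,\tau}$. So $P_{c,\tau}$ is as close as we please to the model $P^0_E$, with $E=\E(c)/\tau$. Condition (b) then follows by compactness. For the last piece it is trivial.

At the origin, for $P^0$, we have $d\E=dP^0_{x''z''}$. The kernel of the differential of $(\pi_L,\E)$ therefore consists of the vectors $(0,w)$ with $w\in L$ and $B(K;L,w)=0$. By \eqref{cubes}, $M_L\lesssim\tau^{-f_Z}$. Similarly $M_R\lesssim\tau^{-f_X}$. Since $3r+k+l=N+r$, the total norm is at most a constant times
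\[
\sum_{\tau_0\le\tau\le1}\tau^{(N+r-f)/2}(\lambda\tau^3)^{-s}\lesssim\lambda^{-s}.
\]
Under the isolation hypothesis, the improved form of \eqref{cubes} replaces $f$ by $f-\eta$.\qed

\subsection{Proof of Proposition \ref{quartic}}
By \eqref{onefold} we need only consider a flat point. Here $(x',z')=(x_2,z_2)$ and $(x'',z'')=(x_1,z_1)$, and $\E$ is a scalar. Introduce the kernel vector fields
\[
X=\partial_{x_1}-\frac{P_{x_1z_2}}{P_{x_2z_2}}\partial_{x_2},\qquad
Z=\partial_{z_1}-\frac{P_{x_2z_1}}{P_{x_2z_2}}\partial_{z_2}.
\]
The shears leave $\E$, $X$ and $Z$ unchanged. In the sheared coordinates at $c$, the fields $X$ and $Z$ equal $\partial_{x_1}$ and $\partial_{z_1}$ at $c$, and
\[
\E(c)=P_{x_1z_1}(c),\qquad X\E(c)=P_{x_1x_1z_1}(c),\qquad Z\E(c)=P_{x_1z_1z_1}(c).
\]

Take $\theta=2$, and decompose smoothly according to
\[
|\E|^{1/2}+|X\E|+|Z\E|\sim\tau ,
\]
using a smooth function of $(\E/\tau^2,X\E/\tau,Z\E/\tau)$. Stop at $\tau_0\sim\lambda^{-1/4}$. Condition (a) of Lemma \ref{boxes} holds, because the derivatives of $\E$ at $c$ in the two long directions are $X\E(c)$ and $Z\E(c)$, which are $O(\tau)$.

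The polynomials $P_{c,\tau}$ form a bounded set. Their coefficient of $x_2z_2$ is near one, and they contain neither $x_1z_2$ nor $x_2z_1$. Their coefficients of $x_1z_1$, $x_1^2z_1$ and $x_1z_1^2$ are
\[
\frac{\E(c)}{\tau^2},\qquad\frac{X\E(c)}{2\tau},\qquad\frac{Z\E(c)}{2\tau}.
\]
For $\tau>\tau_0$, at least one of these is bounded away from zero. So for every phase in the closure of this set, the origin either has rank two or is a point of rank one that is not flat. By \eqref{onefold} and compactness, (b) holds for all $s<3/4$. The total norm is therefore at most a constant times
\begin{equation}\label{lastsum}
\sum_{\tau_0\le\tau\le1}(M_LM_R)^{1/2}\,\tau^3(\lambda\tau^4)^{-s}.
\end{equation}

It remains to estimate the multiplicities. For $P^0$, with $u=(x,z)$,
\[
\E=c_1x_2+c_4z_2-(2c_3x_1+c_4z_1)(c_1x_1+2c_2z_1)+O\big(|u|(|x_2|+|z_2|)+|u|^3\big).
\]
Put $\kappa=c_1c_4+2c_2c_3$. Up to errors $O(|x_2|+|z_2|+|u|^2)$,
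\[
X\E=-6c_1c_3x_1-2\kappa z_1,\qquad Z\E=-2\kappa x_1-6c_2c_4z_1 .
\]
At the origin, the kernel of $d\pi_R$ is spanned by $\partial_{x_1}$ and that of $d\pi_L$ by $\partial_{z_1}$. Apply \eqref{cubes} to the maps $(\pi_R,X\E,Z\E)$ and $(\pi_L,X\E,Z\E)$. We find that
\[
M_R\lesssim1\ \text{ if }(c_1c_3,\kappa)\ne0,\qquad M_L\lesssim1\ \text{ if }(c_2c_4,\kappa)\ne0,
\]
and that both are $O(1/\tau)$ in any case.

If the point is not exceptional, then either $\kappa\ne0$ or all four $c_i$ are nonzero. Both multiplicities are then bounded, and \eqref{lastsum} is $O(\lambda^{-s})$ for every $s<3/4$. If $c_1c_3\ne0$, then $M_LM_R\lesssim1/\tau$, and \eqref{lastsum} is $O(\lambda^{-s})$ for every $s<5/8$.\qed

\end{document}
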